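\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}
\title{Gravitational Wave Detection with Atom Interferometry\\ beyond the Light Travel Time Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a mode of operation for two-satellite atom interferometer gravitational wave detectors in which the signal grows as the square of the sequence duration $T$, while laser noise still cancels on a single baseline. In existing single-photon proposals, pulses traveling in opposite directions never pass each other. We show that this limits the phase shift from a strain $h$ to $\sim\omega_A hT$, where $\omega_A$ is the atomic transition frequency, for any baseline $L$ and any number of pulses. The restriction is unnecessary: it is enough that each pulse pass an even number of others. We construct such a sequence, with a phase shift of up to $0.11\,\omega_A h\,cT^2/L$ at the frequency $c/2L$. For $cT/L\gg1$ it attains the quantum limit for unentangled atoms on one baseline with arbitrarily noisy lasers. With $L=2\times10^9$ m and $T=320$ s, its peak response is 8.6 times the largest value published for the resonant mode. The gain is confined to narrow lines at multiples of $c/2L$, and we show that this is unavoidable.
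\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) between $10^{-2}$ Hz and 1 Hz are emitted by massive white dwarf binaries, by intermediate mass black holes, and by compact binaries long before they merge in the band of ground-based detectors. Many of these sources evolve slowly, so a detector with high sensitivity in a narrow band can find them. One proposed observing strategy is to wait near 0.05 Hz for sources to drift into resonance \cite{MAGIS}.

Dimopoulos {\it et al.} \cite{Dimopoulos} showed that two light pulse atom interferometers (AIs), separated by a distance $L$ and driven by common lasers, acquire a differential phase $\sim k_\text{eff}hL$. Single-photon transitions later removed the remaining laser noise from one baseline \cite{YuTinto,SinglePhoton}. Heterodyne links extended that baseline to $\sim10^9$ m \cite{Heterodyne}, and the resonant mode added up the signal over many GW cycles \cite{Resonant}. In these schemes a laser fires only after the previous pulse from the other end has arrived. Large momentum transfer (LMT) therefore proceeds no faster than one pulse per light travel time. For a sequence of total duration $T$, the peak response of the resonant mode (Eq.~(10) of \cite{Resonant}) is at most $(2/\pi)\omega_AhT$, whatever the baseline and LMT order.

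In this Letter, we remove this limit by keeping many pulses in flight at once. We set $c=\hbar=1$. Two AIs, $I_1$ at $x=0$ and $I_2$ at $x=L$, use atoms with levels $|g\rangle$ and $|e\rangle$ split by $\omega_A=k$. Laser 1 sends light from $I_1$ to $I_2$, and laser 2 sends light the other way. As in \cite{Resonant}, we work to first order in $h$ with short, ideal pulses. The clouds have no relative velocity, and we drop corrections of the order of the recoil velocity and of the wave packet separation divided by $L$.

\section{Signal}

The enhancement can be understood by imagining a photon that bounces between two freely falling mirrors. A GW changes its frequency by a fraction $\sim h$ on each transit. If the wave arrives obliquely and its period divides the round trip time, these changes add up to $\sim hT/L$. Comparing the photon with an atomic clock for a time $T$ then gives a phase $\sim\omega_AhT^2/L$. Diffraction prevents real light from being stored between satellites. We instead use fresh pulses on every transit and let the atoms store the accumulated phase.

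Along the baseline, a plane GW has $h_{xx}=(1-\mu^2)H(t-\mu x)$. Here $\mu$ is the cosine of the angle between the wave vector and the $x$ axis, and $H=h_+\cos2\psi+h_\times\sin2\psi$ for polarization angle $\psi$. Let $H=h\cos(\omega_mt+\phi_0)$ with $\omega_m=m\pi/L$ and $m$ a positive integer. Let $T=ML$ with $M$ a multiple of 4. For closely spaced pulses, the sequence constructed below gives
\begin{equation}
\label{Eqn:main}
\Delta\phi=\frac{\omega_AhT^2}{\pi L}\,F_m(\mu)\cos(\phi_0+\beta),
\end{equation}
where $\beta=m\pi(1-\mu)/2$ and $F_m=\mu\sin\beta$. The function $|F_1|$ peaks at $0.357$ for $|\mu|=0.548$. We now derive this result and the limit that it exceeds.

{\it Phase shift.}-- In the transverse traceless gauge, light crossing the baseline is delayed by $\frac12\int h_{xx}\,dx$ along its path. Minus the time derivative of this delay is the fractional frequency shift \cite{Estabrook}. For light leaving laser 1 ($+$) or laser 2 ($-$) at time $t$, it is
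\begin{align}
y_+(t)&=\tfrac{1+\mu}{2}\left[H(t)-H(t+L-\mu L)\right],\nonumber\\
y_-(t)&=\tfrac{1-\mu}{2}\left[H(t-\mu L)-H(t+L)\right].
\label{Eqn:Doppler}
\end{align}
Let $\nu_a(t)$ be the fractional frequency error of laser $a$ as seen by the atoms next to it. This includes vibration of the platform, and we assume nothing about its spectrum. The distant atoms see $\nu_1+y_+$ or $\nu_2+y_-$ a time $L$ later.

At either site, the beams couple to an atom through $\frac12\Omega_\pm(t)e^{\pm ikx-i\varphi_\pm}|e\rangle\langle g|+\text{h.c.}$ Here $\Omega_\pm$ are the programmed envelopes and $\dot\varphi_\pm/\omega_A$ are the local frequency errors. Define $\hat N_\pm=\frac12(|e\rangle\langle e|\pm\hat p/k)$. These operators commute with the free Hamiltonian. Absorption from one beam raises its own $\hat N$ by one and leaves the other unchanged. The unitary $\exp[i(\varphi_+\hat N_++\varphi_-\hat N_-)]$ therefore removes the errors from the couplings and replaces them by
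\begin{equation}
\label{Eqn:dH}
\delta H=-\dot\varphi_+\hat N_+-\dot\varphi_-\hat N_-.
\end{equation}
It does not change the final populations. Constant offsets in $\varphi_\pm$ have no effect on ground state atoms whose positions are random on the scale of a wavelength.

Let $n_\pm(t)$ be the difference in $N_\pm$ between the two arms of an AI, produced by the pulses of that beam fired up to time $t$. If every pulse drives the same transitions at both sites, one pair of functions describes both AIs. By Eq.~(\ref{Eqn:dH}), their phases are
\begin{align*}
\phi_1&=\omega_A\!\int\! dt\,[\,n_+\nu_1+n_-(\nu_2+y_-)\,],\\
\phi_2&=\omega_A\!\int\! dt\,[\,n_+(\nu_1+y_+)+n_-\nu_2\,].
\end{align*}
Laser noise at all frequencies drops out of the difference,
\begin{equation}
\label{Eqn:phase}
\Delta\phi=\phi_2-\phi_1=\omega_A\!\int\! dt\,(n_+y_+-n_-y_-).
\end{equation}
An atom holds at most one excitation. The differences in excitation between the arms at $I_1$ and $I_2$,
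\begin{align}
\epsilon_1(t)&=n_+(t)+n_-(t-L),\nonumber\\
\epsilon_2(t)&=n_+(t-L)+n_-(t),
\label{Eqn:eps}
\end{align}
must therefore lie in $[-1,1]$.

{\it The light travel time limit.}-- Two pulses fired from opposite ends cross in flight if their firing times differ by less than $L$. The sequences of \cite{YuTinto,SinglePhoton,Heterodyne,Resonant,MAGIS} contain no crossings. For any sequence without crossings, and apart from the firing times themselves,
\begin{equation}
\label{Eqn:strip}
|n_+(t)+n_-(t')|\le1\quad\text{whenever }|t-t'|\le L.
\end{equation}
Indeed, if laser 2 does not fire in $(t-L,t')$, the sum equals $\epsilon_1(t)$. If laser 1 does not fire in $(t'-L,t)$, it equals $\epsilon_2(t')$. If both fire in these intervals, their firing times differ by less than $L$ and the pulses cross.

Inserting Eq.~(\ref{Eqn:Doppler}) into Eq.~(\ref{Eqn:phase}) gives $\Delta\phi=\omega_A\int WH\,dt$, with
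\begin{align*}
W={}&\tfrac12\left[(a+b)-(a'+b')\right]\\
&+\tfrac\mu2\left[(a+b')-(a'+b)\right],
\end{align*}
where $a=n_+(t)$, $a'=n_+(t+\mu L-L)$, $b=n_-(t-L)$ and $b'=n_-(t+\mu L)$. Each of the four sums in parentheses obeys Eq.~(\ref{Eqn:strip}), so $|W|\le1+|\mu|$. If all pulses are fired within a time $T$, then $W$ vanishes outside an interval of length $T+2L$. Integrating over this interval,
\begin{align}
|\Delta\phi|&\le(1+|\mu|)\,\omega_A\!\int\!|H|\,dt\nonumber\\
&\simeq\frac2\pi(1+|\mu|)\,\omega_Ah\,(T+2L).
\label{Eqn:ceiling}
\end{align}
The second form applies to a sinusoid observed for many cycles, and is exact at $\omega_m$. The first holds for every waveform, baseline and number of pulses. Since it uses only photon counting, it also covers the corresponding sequences for trapped atoms \cite{Kolkowitz,Norcia}.

{\it Crossing pulses.}-- Suppose that a sequence begins and ends with $\pi/2$ pulses that cross nothing, and that all other pulses are $\pi$ pulses acting on both arms. The arms are then always in opposite internal states, and each $\pi$ pulse exchanges these states. Which arm absorbs a photon depends only on the parity of the number of earlier $\pi$ pulses. For a given pulse, this number differs between the two sites by the number of pulses that it crosses. Thus every pulse drives the same transitions at both sites if and only if {\it every pulse crosses an even number of others}. In that case Eq.~(\ref{Eqn:phase}) holds, but Eq.~(\ref{Eqn:strip}) need not.

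To construct such a sequence, follow a ray that leaves $I_1$ at a time $s\in(0,2L)$ and bounces between the sites. Its $j$th transit starts at $t_j=s+(j-1)L$. Define
\[
u_j(s)=\begin{cases}\phantom{-}n_+(t_j),&j\text{ odd},\\-n_-(t_j),&j\text{ even},\end{cases}
\]
and let $y_j(s)$ be the shift $y_\pm(t_j)$ on that transit. Eq.~(\ref{Eqn:phase}) becomes
\begin{equation}
\label{Eqn:sum}
\Delta\phi=\omega_A\sum_j\int_0^{2L}\!ds\;u_j(s)\,y_j(s).
\end{equation}
By Eq.~(\ref{Eqn:eps}), the excitation difference where the $j$th transit starts is $\pm(u_j-u_{j-1})$. The atoms thus limit only the change in $u_j$ from one transit to the next. They do not limit how fast $u_j$ varies with $s$.

Choose a pulse spacing $\tau\le L/(mM)$. For $0\le j\le M$ put
\[
q_j=\min(j,M-j),\qquad z(s)=\frac{\arcsin(\sin\omega_ms)}{\omega_m\tau}.
\]
The function $z$ is a triangle wave with slope $\pm1/\tau$ and amplitude at least $M/2$. Let $U_j(s)$ be $z(s)$ clipped to $[-q_j,q_j]$. We take $u_j(s)$ to be {\it the integer of the same parity as $j$ that is nearest to $U_j(s)$}, and $u_j=0$ for all other $j$. A pulse is fired at each step of the resulting $n_\pm$.

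We check that this is a valid interferometer. Since $q_j$ has the parity of $j$, steps occur only when $z$ passes an integer $l$ of the opposite parity with $|l|<q_j$. Away from the steps, $|u_j-U_j|<1$ and $|U_j-U_{j-1}|\le1$. Hence $|u_j-u_{j-1}|<3$, and because this difference is odd, $\epsilon_{1,2}=\pm1$ throughout.

The pulses form bursts around the multiples of $L/m$. Laser 1 fires at even multiples of $\tau$ from the center of a burst, and laser 2 at odd multiples. Pulses therefore reach each site at least $\tau$ apart. Where the interval of $s$ ends and restarts, $n_-=0$ and $n_+$ steps from $-1$ to $+1$. The only unit steps are those of $n_+$ at $t=0$ and $t=T$, and these are the $\pi/2$ pulses. Every other step has size 2, so it reverses $\epsilon_a$ at each site. This is exactly what a $\pi$ pulse on both arms does, so the pulses generate the prescribed $n_\pm$ in both AIs.

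Finally, each $u_j$ is odd about $s=L$. The final separation of the arms at either site is then
\[
v_r\!\int(n_+-n_-)\,dt=v_r\sum_j\int u_j\,ds=0,
\]
where $v_r$ is the recoil velocity, so both AIs close. Each $u_j$ has $2m$ bursts of $q_j$ steps in $2L$, and $\sum_jq_j=M^2/4$. Counting the last $\pi/2$ pulse, the total number of pulses is $N_p=mM^2/2+1$.

{\it Response.}-- At the frequency $\omega_m$ the wave has period $2L/m$, and Eq.~(\ref{Eqn:Doppler}) gives
\begin{align}
y_j(s)&=\tfrac12\left[\mu-(-1)^j\right]D(s),\nonumber\\
D(s)&=2h\sin\beta\,\sin(\omega_ms+\phi_0+\beta).
\label{Eqn:yres}
\end{align}
By symmetry, $u_j$ is orthogonal to $\cos\omega_ms$. Its steps lie at offsets $l\tau$ with $l=1-q_j,3-q_j,\dots,q_j-1$. With $\alpha=\omega_m\tau$, integration by parts gives
\[
\int_0^{2L}\!u_j\sin\omega_ms\,ds=\frac{4m}{\omega_m}\sum_l\cos l\alpha=\frac{4L}{\pi}\frac{\sin q_j\alpha}{\sin\alpha}.
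\]
The sum over transits is
\[
\sum_j\frac{\sin q_j\alpha}{\sin\alpha}=\frac{\sin^2(M\alpha/4)}{\sin^2(\alpha/2)}.
\]
Replacing $\alpha$ by $\alpha+\pi$ gives the same sum weighted by $-(-1)^j$. Since 4 divides $M$, it equals $\sin^2(M\alpha/4)/\cos^2(\alpha/2)$. Eq.~(\ref{Eqn:sum}) now yields
\begin{align}
\Delta\phi={}&\frac{4\omega_AhL}{\pi}\,\frac{\sin^2(M\alpha/4)}{\sin^2(\alpha/2)}\left(\mu+\tan^2\frac\alpha2\right)\nonumber\\
&\times\sin\beta\,\cos(\phi_0+\beta).
\label{Eqn:exact}
\end{align}
This reduces to Eq.~(\ref{Eqn:main}) for $M\alpha\ll1$. For large $M$, even the widest allowed spacing, $\alpha=\pi/M$, retains a fraction $8/\pi^2$ of that signal.

The amplitude in Eq.~(\ref{Eqn:main}) exceeds the limit in Eq.~(\ref{Eqn:ceiling}) by the factor
\begin{equation}
\label{Eqn:gain}
G=\frac{M^2\,|F_m(\mu)|}{2(M+2)(1+|\mu|)},
\end{equation}
which grows without bound as $T/L$. Over the sky, $\langle F_1^2\rangle=1/6-1/\pi^2$ and $\langle(1+|\mu|)^2\rangle=7/3$. The gain in rms response is therefore at least about $M/12$ for large $M$.

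The gain does not come from a narrower line. A detuning $\delta\omega\sim1/T$ multiplies the complex amplitude of $y_j$ by $e^{ij\delta\omega L}$, up to a common phase and corrections of order $1/M$. Since
\[
\Big|\sum_jq_je^{ij\delta\omega L}\Big|=\frac{\sin^2(\delta\omega T/4)}{\sin^2(\delta\omega L/2)},
\]
the line shape is $\text{sinc}^2(\delta\omega T/4)$. Its full width at half power is $1.3/T$, compared with $0.9/T$ for the resonant mode. If $R(f)$ is the phase per unit strain, this line contributes $4|R_\text{peak}|^2/3T$ to $\int_0^\infty|R|^2df$. By Parseval's theorem, any fixed sequence without crossings has $\int_0^\infty|R|^2df\le\frac12\omega_A^2(1+|\mu|)^2(T+2L)$. The ratio is $1.08\,G^2$ for large $M$, so the gain carries over to sources that chirp through the line.

\section{Experimental Configurations}

The sequence needs no additional satellite or reference mass. Placing the first line, $f=1/2L$, between 0.05 Hz and 0.25 Hz requires $L$ between $3\times10^9$ m and $6\times10^8$ m. At these distances the atoms must be driven by local lasers that are phase locked to the incoming light, as in \cite{Heterodyne}. The light travel time has to be known only well enough to keep the pulses interleaved, that is, to a fraction of $\tau$. The cancellation in Eq.~(\ref{Eqn:phase}) does not otherwise depend on knowing it.

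Although the pulses reach the two sites in different orders, the same laser frequencies are resonant at both. Just before a pulse from laser 1, a given arm has the same $N_+$ at both sites. It also has the same excitation $\sigma\in\{0,1\}$, because it is about to make the same transition. Its momentum $k(2N_+-\sigma)$ is then the same as well. For laser 2 the argument applies to $k(\sigma-2N_-)$.

The two arms generally have different Doppler shifts, so each $\pi$ pulse must carry two tones. In Sr these differ by multiples of 19 kHz, far above the Rabi frequencies of $\sim60$ Hz considered in \cite{Heterodyne}. LMT pulses that act on both arms have been demonstrated on the 689 nm line of Sr \cite{Rudolph,Wilkason}. For comparison with schemes that address one arm at a time, each of our pulses should be counted twice. For lattice clocks referenced to drag-free masses \cite{Kolkowitz,Norcia}, the same timing applies with a single tone.

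The interferometer region stays small. The momentum difference between the arms is less than $Mk$ and reverses every $L/m$, and the arms rejoin every $2L/m$. Their separation is therefore less than $v_rT/m$. For Sr with $m=1$ and $T=320$ s this is 2.1 m, about the same as in the $2\hbar k$ design of \cite{Heterodyne}, which has the same duration. Each arm spends half the time in $|e\rangle$, as it does in the single-recoil resonant mode.

The satellites can still run any conventional sequence. One could search at a fixed line with the present sequence and then follow a detected source with the tunable resonant mode.

\section{Sensitivities}

Table~\ref{Tab:configs} lists three configurations. The first has about the duration and the budget of $10^3$ single-arm pulses assumed in \cite{Resonant}. The second has the baseline and duration of the $2\hbar k$ design in \cite{Heterodyne}. The third shows what an order of magnitude more pulses would allow. The comparisons are at equal detected atom flux, so any extra loss from the additional pulses must be made up at the source. At the phase noise used in the table, the resonant mode reaches about $2\times10^{-21}/\sqrt{\text{Hz}}$.

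\begin{table}
\caption{\label{Tab:configs} Configurations with $m=1$ on the Sr clock transition, $\omega_A=2.7\times10^{15}\text{ s}^{-1}$, evaluated from Eq.~(\ref{Eqn:main}) at $|\mu|=0.548$. The strain noise $h_a$ assumes an atom phase noise of $10^{-3}\text{ rad}/\sqrt{\text{Hz}}$. $G_\text{res}$ is the gain over the largest published resonant response, $(2/\pi)\omega_AhT$. $G$ is the gain over the bound on all sequences without crossings.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$L$ (m)&$2.8\times10^9$&$2\times10^9$&$6\times10^8$\\
$f$ (mHz)&54&75&250\\
$M$&32&48&148\\
$T$ (s)&299&320&296\\
$N_p$&513&1153&10953\\
$h_a$ ($10^{-22}/\sqrt{\text{Hz}}$)&3.4&2.1&0.74\\
$G_\text{res}$&5.7&8.6&26\\
$G$&3.5&5.3&17\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\it The quantum limit.}-- No other use of the same atoms does appreciably better. Let $N_a$ independent atoms be interrogated at $I_1$ during $[0,T]$, and another $N_a$ at $I_2$ during $[L,T+L]$. We allow arbitrary envelopes $\Omega_\pm$, which may differ between the sites, and any final measurement of populations and momenta. We require only that the estimate of $h$ be unbiased whatever the laser noise.

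Consider the noise that would result if each laser were locked to the light arriving from the other,
\begin{align}
\nu_2(t+L)&=\nu_1(t)+y_+(t),\nonumber\\
\nu_1(t+L)&=\nu_2(t)+y_-(t),
\label{Eqn:lock}
\end{align}
and take a solution proportional to $h$. At each site both beams then have the same frequency error, so their beat note carries no signal. Eq.~(\ref{Eqn:dH}) becomes $\delta H=-\omega_A\nu_a(t)|e\rangle\langle e|$, a pure detuning.

For a Hamiltonian $H_0(t)+hV(t)$, the quantum Fisher information about $h$ is at most $(\int\Delta V\,dt)^2$, where $\Delta V$ is the difference between the largest and smallest eigenvalues of $V$ \cite{Boixo,Pang}. It is additive over independent atoms. Define $B_a=\omega_A\int|\nu_a|\,dt$ over the interrogation at $I_a$. The Cram\'er-Rao inequality gives
\begin{equation}
\label{Eqn:CR}
\frac{\text{Var}\,\hat h}{h^2}\ge\frac{2}{N_aB^2},\qquad B^2=2(B_1^2+B_2^2).
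\end{equation}
A pair of AIs with unit contrast achieves $2/(N_a\Delta\phi^2)$. Thus $B$ bounds the effective phase shift of every protocol.

At $\omega_m$, Eq.~(\ref{Eqn:yres}) shows that Eq.~(\ref{Eqn:lock}) is solved by taking the frequency error at the start of the $j$th transit to be
\[
\frac{D(s)}{2}\left[\mu\left(j-\frac{M+1}{2}\right)+\frac{(-1)^j}{2}\right].
\]
Site $I_1$ corresponds to the odd $j$ in $1,\dots,M$ and $I_2$ to the even $j$. Over either set, $\sum|j-(M+1)/2|=M^2/8$. Also $\int_0^{2L}|D|\,ds=8Lh|\sin\beta|/\pi$. Hence
\begin{equation}
\label{Eqn:optimal}
B\le\frac{\omega_AhT^2}{\pi L}\,|\sin\beta|\left(|\mu|+\frac2M\right).
\end{equation}
When the sequence is timed to the phase of the wave, Eq.~(\ref{Eqn:main}) attains this bound to within a factor $1+2/(|\mu|M)$. One sequence does so for all oblique directions and all polarizations.

Away from the lines, let $\theta=\omega L$ and $H=\text{Re}\,(he^{i\omega t})$. Substitution shows that Eq.~(\ref{Eqn:lock}) has the solution $\nu_1=-\frac12\text{Re}\,(\Gamma he^{i\omega t})$, $\nu_2=-\frac12\text{Re}\,(\Gamma^*he^{i\omega(t-\mu L)})$, with
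\[
\Gamma=1+i\mu\,\frac{\cos\theta-e^{-i\mu\theta}}{\sin\theta}.
\]
Over many cycles this gives $B\simeq(2/\pi)|\Gamma|\,\omega_AhT$, and $|\Gamma|\le1+2/|\sin\theta|$. A large gain is therefore possible only near $\theta=m\pi$. For $\theta\ll1$ we have $\Gamma\simeq1-\mu^2$, so a single terrestrial baseline cannot gain in this way in the Hz band.

{\it Other noise.}-- The following are estimates rather than bounds. Photon shot noise in the heterodyne link is amplified along with the signal. With $N_\gamma$ photons received per pulse, each pulse has a phase variance $\sim1/2N_\gamma$, which adds $\sim2N_p/N_\gamma$ to the variance of $\Delta\phi$. The amplitude in Eq.~(\ref{Eqn:main}) can be written as $2N_p(\omega_A/\omega)hF_m$. Suppose that all the power $P_r$ received at each end falls within pulses, through pulsed transmission or interleaved sequences. The strain floor is then
\[
h_\gamma\sim\frac{\omega}{2\omega_A|F_m|}\sqrt{\frac{\omega_A}{P_r}}.
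\]
For transmitted power $P_t$, telescope diameter $d$ and wavelength $\lambda$, we use $P_r\simeq\pi^2P_td^4/(8\lambda^2L^2)$ \cite{Heterodyne}. The floor for $m=1$ is then independent of $L$. It is $\sim5\times10^{-23}/\sqrt{\text{Hz}}$ for 10 W and $d=1$ m, below all entries of Table~\ref{Tab:configs}. For 1 W and $d=30$ cm it is $\sim2\times10^{-21}/\sqrt{\text{Hz}}$. With that weaker link, the benefit is a reduction by $\sim G_\text{res}^2$ in the atom flux needed to approach the floor.

Blackbody and Zeeman shifts couple through $\epsilon_a$, which never exceeds 1, so they are not amplified. Spurious accelerations, wavefront and pointing errors, and laser noise coupled through a relative velocity of the clouds grow with the number of pulses, as the signal does. Their strain equivalents should resemble those of conventional sequences \cite{Heterodyne,Resonant}, enlarged by $\sim1/|F_m|$. We have not analyzed imperfect pulses. The stray paths that they create will differ between the sites, and a mission design would have to account for this.

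Resonances at the round trip frequency have a long history. Braginsky and Menskii proposed accumulating the GW frequency shift of circulating radiation \cite{Braginsky}. Arm cavities respond to oblique waves at multiples of their free spectral range \cite{Rakhmanov,Schnabel}. Tinto showed that Doppler tracking suppresses clock noise at selected frequencies, making it a xylophone detector \cite{Tinto}. Our signal comes from the same effect on the light. The description of atoms as a memory for laser phases follows Norcia {\it et al.} \cite{Norcia}, who found that continuous LMT gives about the same signal as a longer baseline without it. Eq.~(\ref{Eqn:ceiling}) shows that this holds for every sequence without crossings. Recent work has optimized conventional sequences under size and loss constraints \cite{Schach}, and has combined local AIs with an optical link and a separate clock at much lower frequencies \cite{Ebadi}. To our knowledge, the even crossing rule, the sequence leading to Eq.~(\ref{Eqn:main}), and the bounds in Eqs.~(\ref{Eqn:ceiling}) and (\ref{Eqn:optimal}) are new. They show that two satellites can exceed the light travel time limit by a factor proportional to $T/L$ while remaining immune to laser noise, and that no larger gain is available at these frequencies with unentangled atoms.

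\end{document}
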